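# A short proof of the energy bounds for tangent unit-vector fields on polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majumdar, Robbins and Zyskin bounded the elastic energy of a tangent unit-vector field on a convex polyhedron from below by topological invariants. For a large family of topologies on a rectangular prism, they matched this bound up to a factor depending only on the aspect ratios. We give a short, self-contained proof of both bounds. The lower bound needs no density theorem for tangent fields. For the upper bound, a representative of every conformal topology is obtained from one of three rational functions by repeating a single operation, which adds a hemisphere.

## 1. The theorems

Let $P\subset\mathbb R^3$ be a compact convex polyhedron with vertex set $V$. A *tangent field* is a continuous map $n:P\setminus V\to S^2$ that is parallel to each face on that face. Homotopies are taken through tangent fields. With the elastic constant set to $1$, the energy is
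$$E(n)=\int_P|\nabla n|^2,$$
and $E(n)=\infty$ if $n\notin H^1$. For a homotopy class $h$, put $E(h)=\inf_{n\in h}E(n)$.

Let $\Gamma\subset S^2$ be the union of the great circles parallel to the faces. The components of $S^2\setminus\Gamma$ are called *sectors*. For $a\in V$ and small $r>0$, let $C_a=P\cap\{|x-a|=r\}$, oriented by the normal pointing away from $a$. Since $n(\partial C_a)\subset\Gamma$, the Brouwer degree
$$W_a(s)=\deg(n|_{C_a},s),\qquad s\notin\Gamma,$$
is constant on each sector, independent of $r$, and a homotopy invariant. Its values are the *wrapping numbers*. The *trapped area* is
$$\Omega_a=\int_{S^2}W_a\,\omega,$$
where $\omega$ is the area form. For smooth $n$ this equals $\int_{C_a}n^*\omega$.

Let $\mathcal X$ be the set of real families $(\xi_a)_{a\in V}$ with $|\xi_a-\xi_b|\le|a-b|$ for all $a,b\in V$. (In [1] the right side is called an edge length. The proof there, and the statements in [2, 4], use all pairs of vertices.)

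**Theorem 1.** *Every tangent field of finite energy satisfies*
$$E(n)\ \ge\ 2\sum_{\text{sectors }\Sigma}|\Sigma|\,\sup_{\xi\in\mathcal X}\sum_a\xi_aW_a(\Sigma)\ \ge\ 2\sup_{\xi\in\mathcal X}\sum_a\xi_a\Omega_a .$$

Now let $P=\prod_{j=1}^3[0,L_j]$ with $L_1\ge L_2\ge L_3$, and put $L=(L_1^2+L_2^2+L_3^2)^{1/2}$. A field is *reflection-symmetric* if it is unchanged by each substitution $x_j\mapsto L_j-x_j$. A class is reflection-symmetric if it contains such a field.

Identify $S^2$ with $\mathbb C\cup\{\infty\}$ by $z=(x_1+ix_2)/(1+x_3)$. Call a nonconstant rational map $f:S^2\to S^2$ *admissible* if it commutes with the three coordinate reflections
$$z\mapsto-\bar z,\qquad z\mapsto\bar z,\qquad z\mapsto1/\bar z.$$
Such a map preserves each coordinate great circle. It therefore defines a reflection-symmetric tangent field $n_f$, equal to $f(x/|x|)$ on the box $R=\prod_j[0,L_j/2]$. The fields $n_f$ are called *conformal*, and the fields $-n_f$ *anticonformal*.

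**Theorem 2.** *Let $h$ be a reflection-symmetric class. Let $W$, $\Omega$ and $k_1,k_2,k_3$ be its wrapping numbers, trapped area and kink numbers (defined in §3) at the origin. Then $h$ contains a conformal or anticonformal field if and only if $W\ge0$ everywhere or $W\le0$ everywhere. In that case*
$$8L_3|\Omega|\ \le\ E(h)\ \le\ 8L|\Omega|.$$
*In particular, this holds whenever $|\Omega|\ge2\pi\left(|k_1|+|k_2|+|k_3|+\tfrac14\right)$. The lower bound holds for every reflection-symmetric class.*

### Previous proofs

Both theorems are due to Majumdar, Robbins and Zyskin. The trapped-area bound and the two-sided estimate are the main results of [1]. The sector bound is from [4], and the characterisation by the sign of $W$ is from [3]. Upper bounds for other classes, with larger constants, appear in [3, 4], and the related two-dimensional problem is solved in [7]. The paper [1] also reports a numerically observed transition to edge singularities, which is not treated here.

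The simplest proofs I know run as follows.

* **Lower bound.** For smooth fields one uses the calibration argument of Brezis, Coron and Lieb [6]. To reach finite-energy fields, [2] proves that smooth tangent fields are dense. This takes separate extension lemmas at vertices and edges, and a smoothing that preserves the boundary condition. Both [3] and [4] invoke that theorem.
* **Upper bound.** In [1] all admissible maps are factorised, and formulas for their kink numbers are stated, with alternating sums over the ordered zeros and poles. The formulas are derived in [3, Appendix A]. In [3, §4] they are solved for the parameters in four cases, with the verification left to the reader. The classification in [5] then identifies the homotopy class.

### What is new

For Theorem 1 we keep the calibration of [6] and the cutoff on the target sphere from [4]. We observe that this cutoff makes the density theorem unnecessary. The approximating maps need not be tangent, so ordinary mollification suffices.

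For Theorem 2 we show that multiplication by $(z^4+c)/(1+cz^4)$ adds the indicator function of a hemisphere to $W$. Existence then follows because a nonnegative integer-valued affine function on $\{\pm1\}^3$ is a sum of such indicators. This replaces the factorisation, the kink formulas and the parameter tables. The same induction also gives a sharper upper bound (§6).

We use no result of [1–5]. The tools are Stokes' theorem and elementary degree theory, including Hopf's theorem that a map $S^2\to S^2$ of degree zero is null-homotopic.

## 2. Proof of Theorem 1

Fix a sector $\Sigma$ and $\xi\in\mathcal X$. It suffices to prove
$$\int_{n^{-1}(\Sigma)}|\nabla n|^2\ \ge\ 2|\Sigma|\sum_a\xi_aW_a(\Sigma).\tag{1}$$
Indeed, optimising and summing over the sectors gives the first inequality of the theorem. Using the same $\xi$ in every sector gives the second.

By replacing $\xi$ with $\theta\xi$ and letting $\theta\uparrow1$, we may assume that $|\xi_a-\xi_b|\le|a-b|-2r$ for $a\ne b$, with $r>0$ small. Then
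$$\phi(x)=\min_a\,(\xi_a+|x-a|-r)$$
is 1-Lipschitz and equals $\xi_a$ on $C_a$. Let $P_r$ be $P$ with the open $r$-balls about the vertices removed. Fix a smooth function $\rho:S^2\to[0,1]$ with compact support in $\Sigma$.

Dilate $n$ slightly about an interior point of $P$, mollify, and normalise. This gives smooth maps $u:P_r\to S^2$ that tend to $n$ uniformly and in $H^1$. Once $u$ is close enough to $n$, the geodesic homotopy between them keeps the images of the faces of $P$ away from $\operatorname{supp}\rho$. Hence the closed form $\alpha=u^*(\rho\omega)$ vanishes on those faces, and the degree formula gives
$$\int_{C_a}\alpha=W_a(\Sigma)\int_{S^2}\rho\,\omega.$$

If $\lambda_1,\lambda_2$ are the singular values of $du:\mathbb R^3\to T_uS^2$, then $|u^*\omega|=\lambda_1\lambda_2\le\frac12|\nabla u|^2$. By Stokes' theorem,
$$\sum_a\xi_aW_a(\Sigma)\int_{S^2}\rho\,\omega\ =\ -\int_{P_r}d\phi\wedge\alpha\ \le\ \frac12\int_{P_r}\rho(u)\,|\nabla u|^2 .$$
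Let $u\to n$, and then let $\rho$ increase to the indicator of $\Sigma$. This proves (1). ∎

## 3. Maps of the octant

This section recalls the invariants of [3, 5] and proves the two facts about them that we need.

For the prism, the sectors are the eight octants. We label them by their sign vectors $\sigma\in\{\pm1\}^3$ and write $\delta_e$ for the indicator of the octant $e$. A *hemisphere* will mean one of the six indicator functions $(1\pm\sigma_j)/2$.

Let $O$ be the closed positive octant. Orient the circle $\Gamma_j=S^2\cap\{x_j=0\}$, and with it the side $O\cap\Gamma_j$, as the boundary of $\{x_j>0\}$. Call a continuous map $\nu:O\to S^2$ *tangent* if it maps each side $O\cap\Gamma_j$ into $\Gamma_j$.

At the three corners, a tangent map agrees with a matrix $D_e=\operatorname{diag}(e_1,e_2,e_3)$. The numbers $e_j=\pm1$ are its *edge signs*, and we put $\chi=e_1e_2e_3$. The *kink number* $k_j$ is the number of turns round $\Gamma_j$ that $\nu$ makes along the $j$th side in excess of those made by $D_e$. As before, $W$ is the degree function of $\nu$, and $\Omega=\frac\pi2\sum_\sigma W(\sigma)$.

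The invariants of a field $n$ at the origin are those of the tangent map $\nu(s)=n(rs)$. Other orientation conventions change the signs of $W$, $\Omega$ or $k_j$, and do not affect the theorems.

**Lemma 3.**

(a) *The function $\ell=W-\chi\delta_e$ is integer-valued and affine in $\sigma$. More precisely,*
$$W(\sigma)=\frac{\Omega}{4\pi}+\frac12\,k\cdot\sigma+\chi\Big(\delta_e(\sigma)-\frac18\Big).\tag{2}$$

(b) *Tangent maps with the same $e$ and $W$ are homotopic through tangent maps.*

*Proof.* (a) The curve $\nu|_{\partial O}$ is homologous in $\Gamma$ to $D_e|_{\partial O}+\sum_jk_j\Gamma_j$. The map $D_e|_O$ has degree function $\chi\delta_e$, and $\Gamma_j$ bounds $\{x_j>0\}$. A degree function is determined by its boundary cycle up to an additive constant, so
$$W=\chi\delta_e+\sum_jk_j\frac{1+\sigma_j}{2}+\text{const}.$$
The mean of $W$ over the octants is $\Omega/4\pi$, which fixes the constant.

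(b) By (2), the two maps have the same kink numbers. Their boundary values are therefore homotopic, with each side staying in its circle. After extending this homotopy to $O$, we may assume that the maps agree on $\partial O$. Together they form a map of a sphere, whose degree is the difference of their wrapping numbers, namely zero. By Hopf's theorem they are homotopic relative to $\partial O$. ∎

## 4. Adding hemispheres

An admissible map $f$ restricts to a tangent map on $O$, with wrapping function $W_f\ge0$. Its Jacobian is $\frac12|df|^2$ and is invariant under the coordinate reflections. So $O$ carries one eighth of the total area $4\pi\deg f$:
$$\Omega_f=\frac12\int_O|df|^2=\frac\pi2\deg f.\tag{3}$$

Two symmetries preserve admissibility and degree:

* composing on the left with a rotation $D_\tau$, where $\tau_1\tau_2\tau_3=1$;
* conjugating by a cyclic permutation of the axes, as in [3]. This rotation preserves $O$.

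In both cases $e$ and $W$ are carried along by the rotation.

For real $c\ne\pm1$, put
$$B_c(z)=\frac{z^4+c}{1+cz^4}.$$
This function is even, has real coefficients, and satisfies $B_c(1/z)=1/B_c(z)$. Thus $fB_c$ is admissible whenever $f$ is.

In the coordinate $z$, the octant $O$ is the quarter disc with corners $0,1,i$, and its arc lies on $\Gamma_3$. Along the arc, $z^4$ goes once round the unit circle. Hence $B_c$ also goes once round it, from $1$ to $1$. It goes forwards if $|c|<1$ and backwards if $|c|>1$.

**Lemma 4.** *If $f$ is admissible and $H$ is a hemisphere, there is an admissible map with the same edge signs as $f$ and with wrapping function $W_f+H$.*

*Proof.* By cyclic symmetry, assume $H=(1\pm\sigma_3)/2$. Take $0<c<1$ for the plus sign and $c>1$ for the minus sign. Avoid the finitely many $c$ for which a zero or pole of $B_c$ is also a zero or pole of $f$. Then multiplication by $B_c$ raises the degree by $4$, so by (3) it raises $\Omega$ by $2\pi$.

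On the two straight sides, $B_c$ is finite and positive. Also $B_c(1)=B_c(i)=1$ and $f(0)\in\{0,\infty\}$. So on each straight side, $f\cdot(B_c)^t$, $0\le t\le1$, is a homotopy within the corresponding circle, with fixed endpoints. Thus $e$, $k_1$ and $k_2$ do not change. On the arc, $k_3$ changes by $\pm1$. By (2), $W$ increases by $\frac12\pm\frac12\sigma_3=H$. ∎

We start from three *seeds*.

| seed | edge signs $e$ | $\chi$ | wrapping function |
|---|---|---|---|
| $z$ | $(1,1,1)$ | $1$ | $\delta_e$ |
| $z^3$ | $(1,-1,1)$ | $-1$ | $(1+e_3\sigma_3)/2-\delta_e$ |
| $q=zB_{-5}$ | $(1,1,1)$ | $1$ | $\delta_e-1+\sum_j(1-e_j\sigma_j)/2$ |

The first row is clear. The second holds because $z^3$ maps the quarter disc bijectively onto three quarters of the disc.

For the third row, $q$ fixes $0,1,i$, has degree $5$, and has $k_3=-1$. On $(0,1]$ it is negative before its single pole and positive after it. So it travels from $0$ to $1$ the long way round the real circle, and $k_2=-1$. Since $q(iz)=iq(z)$, also $k_1=-1$. Formula (2), with $\Omega=5\pi/2$, now gives the entry.

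The rotations $D_\tau$ make each row available for every $e$ with the stated value of $\chi$. By cyclic symmetry, the hemisphere in the second row can be any of the three that contain $e$.

**Proposition 5.** *If a tangent map has $W\ge0$, then some admissible map has the same $e$ and $W$.*

*Proof.* First, any integer-valued affine function $g\ge0$ on $\{\pm1\}^3$ is a (possibly empty) sum of hemispheres. Indeed, if $g$ attains its minimum at $\tau$, then
$$g=g(\tau)+\sum_ja_j\frac{1-\tau_j\sigma_j}2$$
with integers $a_j\ge0$, and the constant $1$ is the sum of two opposite hemispheres.

By Lemma 4, it suffices to write $W=\chi\delta_e+\ell$ as the wrapping function of a seed plus hemispheres.

* Suppose $\chi=1$ and $\ell\ge0$. Then $\ell$ is a sum of hemispheres. Use the first seed.
* Suppose $\chi=-1$. Then $\ell=W+\delta_e$ is nonnegative and is positive at $e$. So it is a sum of hemispheres, one of which contains $e$. Use the second seed with that hemisphere.
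* Otherwise $\chi=1$, $\ell(e)=-1$, and $\ell\ge0$ elsewhere. Then $\ell=-1+\sum_ja_j(1-e_j\sigma_j)/2$ with integers $a_j\ge1$. Use the third seed. ∎

Attaching hemispheres is a classical device in Klein's theory of spherical triangles; see [8]. The seed $q$ is the octahedral map of degree five familiar from [9].

## 5. Proof of Theorem 2

*Lower bound.* Reflection in a midplane reverses orientation. So four vertices have trapped area $\Omega$ and four have $-\Omega$. Distinct vertices are at least $L_3$ apart, so the family $\xi_a=\frac12L_3\operatorname{sgn}\Omega_a$ lies in $\mathcal X$. Theorem 1 gives $E(h)\ge8L_3|\Omega|$.

*Representatives.* Replacing $n$ by $-n$ preserves the energy and replaces $W(\sigma)$ by $-W(-\sigma)$. Conformal fields have $W\ge0$, so the sign condition is necessary. For the converse and the upper bound, we may assume $W\ge0$.

Take a reflection-symmetric $n\in h$. On $R\setminus\{0\}$, the homotopy
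$$n\big((1-t)x+t\,r\,x/|x|\big),\qquad 0\le t\le1,$$
deforms $n$ into $\nu(x/|x|)$, where $\nu(s)=n(rs)$. By Proposition 5 and Lemma 3(b), $\nu$ is homotopic through tangent maps to $f|_O$ for some admissible $f$. Both homotopies extend to $P$ by reflection, so $n_f\in h$.

*Upper bound.* For $s\in O$, let $\lambda(s)\le L/2$ be the length of the ray in $R$ with direction $s$. Polar coordinates and (3) give
$$E(n_f)=8\int_O\lambda\,|df|^2\ \le\ 4L\int_O|df|^2=8L\Omega.\tag{4}$$

*The explicit range.* If $\Omega\ge2\pi\left(\sum_j|k_j|+\frac14\right)$, then (2) gives $W\ge\frac18-\frac78>-1$. Since $W$ is integer-valued, $W\ge0$. In the same way, $\Omega\le-2\pi\left(\sum_j|k_j|+\frac14\right)$ gives $W\le0$. ∎

## 6. A by-product

The proofs of the theorems are now complete. The concentration of energy near edges is described informally in [1], and our induction turns it into an estimate.

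**Corollary 6.** *If $h$ is reflection-symmetric and $W$ does not change sign, then*
$$E(h)\le8L_2|\Omega|+20\pi(L-L_2).$$
*So when $L_2=L_3$, for example in a cube, the lower bound of Theorem 2 is sharp up to an additive constant independent of $h$.*

*Proof.* Assume $W\ge0$. In Lemma 4, replace $B_c$ by the factor
$$A_t(z)=\frac{(z^2-t)(z^2-\bar t)}{(1-tz^2)(1-\bar tz^2)},\qquad t\notin\mathbb R,\quad|t|\ne1,$$
which is one of the factors in [1]. It has degree $4$ and the same three symmetries as $B_c$. It is positive on the straight sides and equals $1$ at $1$ and $i$. Along the arc it winds once, forwards if $|t|<1$ and backwards if $|t|>1$. So the proof of Lemma 4 applies for all but finitely many $t$.

Let $t\to1$ or $t\to-1$ from the required side of the unit circle. Then $fA_t\to f$ in $C^1$ on compact subsets of $O$ that miss the corner $1$ or $i$, respectively. By (3), $\int_O|d(fA_t)|^2$ exceeds $\int_O|df|^2$ by exactly $4\pi$, so this excess concentrates at that corner.

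Every side of $O$ has a corner at which the continuous function $\lambda$ is at most $L_2/2$. By the equality in (4), any hemisphere can therefore be added at an energy cost of at most $8L_2\cdot2\pi+\varepsilon$, for any $\varepsilon>0$. The seed has trapped area $\Omega_*\le5\pi/2$ and energy at most $8L\Omega_*$. Hence
$$E(h)\le8L\Omega_*+8L_2(\Omega-\Omega_*)\le8L_2\Omega+20\pi(L-L_2).\qquad∎$$
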